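\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}
\title[Degenerate nonlocal equations of critical order]{Gradient continuity for degenerate fully nonlinear nonlocal equations of critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t=|Du|^\gamma\I_\sigma u$ and its stationary version, where $\I_\sigma$ is a fully nonlinear integro-differential operator of order $\sigma$. We show that $\sigma=1$ is the exact threshold for $C^1$ regularity. At this order, which includes the equation of dislocation dynamics, solutions of the Cauchy problem have a continuous gradient with a logarithmic modulus, in every dimension. At extremum points the modulus is $|\log r|^{-1/(1+\gamma)}$, and every nonconstant periodic solution attains this rate. For the stationary equation of order one with a Lipschitz source, the same optimal modulus holds at all points. For $\sigma>1$ the evolution has a H\"older continuous gradient, while for $\sigma<1$ its solutions are Lipschitz and form corners.
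\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper is concerned with the gradient regularity of viscosity solutions to the degenerate nonlocal evolution problem
\begin{equation}\label{cauchy}
u_t-|Du|^\gamma\,\I_\sigma(u,x)=0\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
and to its stationary counterpart
\begin{equation}\label{stat}
-|Du|^\gamma\,\I_\sigma(u,x)=f(x)\quad\text{in }B_1 .
\end{equation}
Here $N\ge1$, $\gamma>0$, $\sigma\in(0,2)$, and $\I_\sigma$ is an Isaacs operator of the type studied by Caffarelli and Silvestre \cite{CS09}. Writing $\Delta_zu(x)=u(x+z)+u(x-z)-2u(x)$, it is given by
$$
\I_\sigma(u,x)=\inf_i\sup_jI_{K_{ij}}u(x),\qquad I_Ku(x)=\frac12\int_{\R^N}\Delta_zu(x)K(z)\,dz,
$$
where the kernels are measurable, even, and satisfy $\lambda\le K_{ij}(z)|z|^{N+\sigma}\le\Lambda$ for some $0<\lambda\le\Lambda$.

For second-order operators both equations have $C^{1,\alpha}$ solutions, by Imbert and Silvestre \cite{IS13} and by Imbert, Jin and Silvestre \cite{IJS}. The regularity theory of \eqref{stat} was started by dos Prazeres and Topp \cite{PT21}, who obtained $C^{1,\alpha}$ estimates for $\sigma$ near $2$. More general degeneracy laws were treated in \cite{APS24} and by Fang, R\u{a}dulescu and Zhang \cite{FRZ}, who classify the regularity according to the order $\sigma$. For general $\sigma\in(1,2)$, these two papers produce one $C^{1,\alpha}$ solution, and \cite{APT} proves the optimal estimate under a uniqueness hypothesis. Ara\'ujo and Sobral \cite{AS} obtained $C^{1,\alpha}$ estimates in the same range for equations imposed only where $Du\ne0$; see also \cite{STU}. All these gradient estimates require $\sigma>1$. At $\sigma=1$, the results of \cite{PT21,FRZ} give $u\in C^{0,\alpha}_{\rm loc}$ for every $\alpha<1$.

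The order $\sigma=1$ is, however, the physical one. For $\gamma=1$ and the half-Laplacian, \eqref{cauchy} becomes
\begin{equation}\label{disl}
u_t+|Du|\,(-\Delta)^{1/2}u=0 .
\end{equation}
This is the equation of motion of a continuum of dislocations, whose density is $|Du|$; see \cite{Head,IMR,PS}. For $N=1$, Biler, Karch and Monneau \cite{BKM} proved well-posedness and $L^p$ bounds for $u_x$. If $N=1$ and $u$ is monotone, then $u_x$ solves the porous medium equation with fractional pressure, whose nonnegative solutions are H\"older continuous by Caffarelli, Soria and V\'azquez \cite{CSV} and Caffarelli and V\'azquez \cite{CV}. Without monotonicity, dislocations of opposite signs annihilate at the extrema of $u$, and simulations show steep fronts in the density there \cite{HJM}. To our knowledge, it was not known whether the density remains continuous, either in this situation or for $N\ge2$.

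Our first result shows that it does, for every $\gamma$ and every Isaacs operator. Set
$$
\omega_b(r)=\Big[\log\Big(2+\frac1r\Big)\Big]^{-b},\qquad \beta_*=\frac1{1+\gamma},\qquad \beta=\frac{\beta_*}{2N+1}.
$$
A constant is called universal if it depends only on $N,\sigma,\gamma,\lambda,\Lambda$. Problem \eqref{cauchy} has a unique bounded uniformly continuous solution for each bounded uniformly continuous $u_0$ (see Section \ref{sec4}), and we always refer to this solution.

\begin{theorem}\label{thm1}
Let $u$ solve \eqref{cauchy} with $u_0\not\equiv0$, and put $U=\|u_0\|_{L^\infty}$ and $\ell(t)=(U^\gamma t)^{1/(\sigma+\gamma)}$. For every $\sigma\in(0,2)$,
\begin{equation}\label{lip}
|u_t|\le\frac{2U}{\gamma t},\qquad |Du|\le\frac{CU}{\ell(t)} .
\end{equation}
If $\sigma\ge1$, then $Du$ is continuous in $\R^N\times(0,\infty)$ and
\begin{equation}\label{mod}
|Du(x,t)-Du(y,t)|\le\frac{CU}{\ell(t)}\,\omega\Big(\frac{|x-y|}{\ell(t)}\Big),
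\end{equation}
where $\omega=\omega_\beta$ for $\sigma=1$ and $\omega(r)=r^\alpha$ for $\sigma>1$. The constants $C$ and $\alpha>0$ are universal.
\end{theorem}

The logarithm comes from annihilation. Heuristically, near an extremum whose height changes at a nonzero rate, $|Du|^\gamma|\I_1u|$ is of order one. If $|Du|\approx|\log r|^{-b}$ at distance $r$, then $|\I_1u|\approx|\log r|^{1-b}$, which forces $b=\beta_*$. The next theorem confirms this rate from both sides, and shows that $C^1$ regularity fails below order one. Let
$$
W(r)=r\,\omega_{\beta_*}(r)\quad\text{if }\sigma=1,\qquad W(r)=r\quad\text{if }\sigma<1 .
$$

\begin{theorem}\label{thm2}
Let $u$ solve \eqref{cauchy}.
\begin{itemize}
\item[(1)] If $\sigma=1$ and $y$ is a global maximum or minimum point of $u(\cdot,t)$, then \eqref{mod} holds for all $x$ with $\omega=\omega_{\beta_*}$.
\item[(2)] Let $\sigma\in(0,1]$, and let $u_0$ be nonconstant and periodic with respect to a lattice of full rank. For all $t$ in a set of positive measure, $u(\cdot,t)$ has a global extremum point $y$ with
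$$
\limsup_{x\to y}\frac{|u(x,t)-u(y,t)|}{W(|x-y|)}>0 .
$$
At these times $u(\cdot,t)$ belongs to no class $C^{1,\alpha}$ if $\sigma=1$, and is not differentiable if $\sigma<1$.
\end{itemize}
\end{theorem}

Thus the density in \eqref{disl} is always continuous, and its modulus at annihilation points is $|\log r|^{-1/2}$. In particular, the H\"older estimate of \cite{CV} does not extend to signed densities. For the stationary equation we obtain the optimal modulus at every point. As in \cite{FRZ}, $L^1_\sigma(\R^N)$ denotes the space of functions integrable against $(1+|y|^{N+\sigma})^{-1}$.

\begin{theorem}\label{thm3}
Let $\sigma=1$, $f\in C^{0,1}(\overline B_1)$ and $|DK_{ij}(z)|\le\Lambda|z|^{-N-2}$. Every viscosity solution $u\in C(\overline B_1)\cap L^1_\sigma(\R^N)$ of \eqref{stat} is of class $C^1(B_1)$, and
$$
|Du(x)-Du(y)|\le C\,\omega_{\beta_*}(|x-y|)\qquad\text{for }x,y\in B_{1/2},
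$$
where $C$ depends only on universal constants and on bounds for $\|u\|_{L^\infty(B_1)}$, $\|u\|_{L^1_\sigma}$ and $\|f\|_{C^{0,1}}$. This modulus is optimal: if $y\in B_1$ is a local maximum point of $u$ and $f(y)>0$, then
$$
\limsup_{x\to y}\frac{u(y)-u(x)}{W(|x-y|)}>0 .
$$
\end{theorem}

At order one, some modulus of continuity for $f$ is needed even when $\gamma=0$. We do not claim that the exponent $\beta$ in Theorem \ref{thm1} is optimal. The best exponent valid at all points lies in $[\beta,\beta_*]$, and we leave open whether it equals $\beta_*$. Our constants are not uniform as $\sigma\to2$.

The proof follows the scheme of two alternatives from the theory of the $p$-Laplacian, used in related settings in \cite{IJS,AS,GJS}: at each scale, either the gradient bound improves or the solution is almost affine. The new difficulty at $\sigma=1$ is the following. Where $|Du|\approx m$, the differentiated equation has a drift of size $1/m$ and a diffusion of strength $m^\gamma$, both of order one. Their ratio $L=m^{-1-\gamma}$ does not improve under zooming, and it blows up as $m\to0$. We therefore need estimates with explicit dependence on $L$, and the exponent $\beta_*$ comes from a gain per scale that is linear in $1/L$. In the stationary case, we also show that a large drift forces an approximate eikonal equation, which makes the flatness threshold independent of $L$.

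Several ingredients are adapted from earlier work. The barrier in Lemma \ref{lem31} is modelled on Silvestre's treatment of critical Hamilton--Jacobi equations \cite{Sil}. Lemma \ref{lem32} combines the Ishii--Lions method \cite{IL,BCI} with a time-dependent modulus of the kind used by Kiselev \cite{Kis}. Lemma \ref{lem23} is in the spirit of the nonlinear maximum principle of Constantin and Vicol \cite{CoV}. The bound on $u_t$ is the homogeneity argument of B\'enilan and Crandall \cite{BC}.

The paper is organized as follows. Section \ref{sec2} contains the assumptions, the notion of solution and two inequalities for increments. In Section \ref{sec3} we prove local gradient estimates for $\sigma\in[1,2)$. Section \ref{sec4} treats the Cauchy problem, and Section \ref{sec5} proves the optimality statements.

\section{Preliminaries}\label{sec2}

The letters $c,C$ denote positive universal constants unless otherwise stated. We fix a smooth function $0\le\zeta\le1$ with $\zeta=0$ in $B_{1/2}$ and $\zeta=1$ outside $B_1$.

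\subsection{Assumptions}
We treat \eqref{cauchy} and \eqref{stat} together by considering
\begin{equation}\label{gen}
u_t-|Du|^\gamma\J(u,x)=f(x)\quad\text{in }\Omega\times(t_1,t_2),
\end{equation}
where $\Omega$ is a ball or $\R^N$, and
$$
\J(u,x)=\inf_i\sup_j\big(I_{K_{ij}}u(x)+g_{ij}(x)\big).
$$
We also allow $\sup\inf$ in place of $\inf\sup$, so that the class of equations is invariant under $u\mapsto-u$. We write $u\in\Sol(L,A)$ if $u$ is a viscosity solution of such an equation and the following hold:
\begin{itemize}
\item[$(A_1)$] $u$ is bounded and continuous on $\R^N\times[t_1,t_2]$, and the $g_{ij}$ are uniformly bounded;
\item[$(A_2)$] $|f(x)|\le L$ and $|u(x,t)-u(x,s)|\le L|t-s|$ for $x\in\Omega$;
\item[$(A_3)$] $f$ and all the $g_{ij}$ are Lipschitz in $\Omega$ with constant $A$.
\end{itemize}
If $u\in\Sol(L,A)$ and $r,m>0$, then, in the rescaled domain,
\begin{equation}\label{scal}
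\frac{u(rx,r^\sigma m^{-\gamma}t)}{mr}\in\Sol\Big(\frac{r^{\sigma-1}L}{m^{1+\gamma}},\ \frac{r^\sigma A}{\min\{m,m^{1+\gamma}\}}\Big).
\end{equation}

\subsection{Notions}
Let $\J^\varrho(u,\phi,x)$ be the expression obtained from $\J(u,x)$ by replacing $\Delta_zu$ with $\Delta_z\phi$ for $|z|<\varrho$.

\begin{definition}
A bounded upper semicontinuous function $u$ is a viscosity subsolution of \eqref{gen} if the following holds. Whenever $\phi$ is $C^2$ in $x$ and $C^1$ in $t$, and $u-\phi$ attains at $(x_0,t_0)\in\Omega\times(t_1,t_2)$ its maximum over $B_\varrho(x_0)\times(t_0-\tau,t_0+\tau)$ for some $\tau>0$, we have
$$
\phi_t-|D\phi|^\gamma\J^\varrho(u,\phi,x_0)\le f(x_0)\quad\text{at }(x_0,t_0).
$$
Supersolutions are defined symmetrically, and a solution is both.
\end{definition}

For \eqref{stat} the same definition is used without $t$, with $u\in L^1_\sigma(\R^N)$ in place of boundedness. Stationary solutions will be regarded as time-independent solutions of \eqref{gen}. The maximal operator is
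$$
\M^+v(x)=\frac12\int_{\R^N}\frac{\Lambda(\Delta_zv(x))_+-\lambda(\Delta_zv(x))_-}{|z|^{N+\sigma}}\,dz .
$$
It is well defined in $[-\infty,\infty)$ if $v$ is bounded and touched from above at $x$ by a $C^2$ function.

\subsection{Inequalities for increments}
Given a unit vector $e$, we write
$$
w(x,h,t)=u(x+he,t)-u(x,t).
$$
We treat the length $h$ as a variable, because optimizing in $h$ prescribes the slope at the contact points and so keeps the equation nondegenerate there.

\begin{lemma}\label{lem22}
Let $u\in\Sol(L,A)$. Let $\varphi$ be $C^2$ in $(x,h)$ and $C^1$ in $t$, and suppose that $w-\varphi$ has a local maximum at $(\bar x,\bar h,\bar t)$, with $\bar h>0$, $\bar x,\bar x+\bar he\in\Omega$ and $\bar t\in(t_1,t_2)$. Assume that, for some $\kappa>0$, either
\begin{itemize}
\item[(i)] $|\varphi_h|-|D_x\varphi|\ge\kappa$ at that point, or
\item[(ii)] $\partial_{e_0}u\ge\kappa$ in $\Omega\times(t_1,t_2)$ for some unit vector $e_0$.
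\end{itemize}
Then there is $\theta\in[0,\kappa^{-\gamma}]$ such that, at $(\bar x,\bar h,\bar t)$,
\begin{equation}\label{two}
\theta\varphi_t\le\M^+w+2\gamma\kappa^{-1-\gamma}L|D_x\varphi|+(1+\kappa^{-\gamma})A\bar h,
\end{equation}
where $\M^+$ acts in $x$. If $|Du|\le1$ in $\Omega\times(t_1,t_2)$, then $\theta\ge1$.
\end{lemma}

\begin{proof}
Adding $|x-\bar x|^4+|h-\bar h|^4+(t-\bar t)^2$ to $\varphi$, we may assume that the maximum is strict. Let $(x,y,h,t,s)$ maximize
$$
u(y,t)-u(x,s)-\varphi(x,h,t)-\frac{|y-x-he|^2+(t-s)^2}{2\ve}
$$
over a small closed neighborhood of $(\bar x,\bar x+\bar he,\bar h,\bar t,\bar t)$. The maximizers converge to this point as $\ve\to0$. Put
$$
p=\frac{y-x-he}\ve,\quad q=p-D_x\varphi,\quad b=\frac{t-s}\ve,\quad a=b+\varphi_t .
$$
Freezing variables, we find a test function $\phi_1$ touching $u$ from above at $(y,t)$ with $(D\phi_1,\partial_t\phi_1)=(p,a)$. Likewise, a test function $\phi_2$ touches $u$ from below at $(x,s)$ with $(D\phi_2,\partial_t\phi_2)=(q,b)$. Hence $|b|\le L$. Optimality in $h$ gives $p\cdot e=\varphi_h$, so $|p|,|q|\ge\kappa-o(1)$ in case (i). In case (ii) we have $p\cdot e_0\ge\kappa$ and $q\cdot e_0\ge\kappa$.

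Divide the two viscosity inequalities by $|p|^\gamma$ and $|q|^\gamma$ respectively, and subtract. For small $\varrho'$ this gives
$$
\frac{\varphi_t+f(x)-f(y)}{|p|^\gamma}+(b-f(x))\big(|p|^{-\gamma}-|q|^{-\gamma}\big)\le\J^{\varrho'}(u,\phi_1,y)-\J^{\varrho'}(u,\phi_2,x).
$$
Fix a small $\varrho>\varrho'$. Translating $x$ and $y$ together by $\pm z$ and using maximality, we see that
$$
D(z):=\Delta_zu(y,t)-\Delta_zu(x,s)\le C_\varphi|z|^2\qquad\text{for }|z|<\varrho,
$$
with $C_\varphi$ independent of $\ve$. As $\varrho'\to0$, the upper limit of the difference of the two operators is therefore at most
$$
A|x-y|+CC_\varphi\varrho^{2-\sigma}+\frac12\int_{|z|\ge\varrho}\frac{\Lambda D(z)_+-\lambda D(z)_-}{|z|^{N+\sigma}}\,dz .
$$
Now let $\ve\to0$ along a sequence for which $|p|^{-\gamma}\to\theta$, and then let $\varrho\to0$. Since $D(z)\to\Delta_zw(\bar x,\bar h,\bar t)$ boundedly, we obtain \eqref{two}. Finally, $|Du|\le1$ implies $|p|\le1$, and so $\theta\ge1$.
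\end{proof}

The next lemma converts concavity in $h$ into dissipation. It rests on the identity
\begin{equation}\label{add}
w(x,h,t)+w(x+he,h,t)=w(x,2h,t).
\end{equation}

\begin{lemma}\label{lem23}
Fix a time, and let $\varphi=\psi(h)+H(x)$ with $H\ge H_0\ge0$. Suppose that $w-\varphi$ attains at $(\bar x,\bar h)$ a nonnegative maximum over $B_\varrho(\bar x)\times[0,2\bar h]$, where $\varrho\ge2\bar h>0$. If $\Gamma:=2\psi(\bar h)-\psi(2\bar h)+H_0\ge0$, then
$$
\M^+w(\bar x,\bar h)\le C\|D^2H\|_\infty\varrho^{2-\sigma}+C\int_{|z|\ge\varrho}\frac{|w(\bar x+z,\bar h)-w(\bar x,\bar h)|}{|z|^{N+\sigma}}\,dz-c\,\bar h^{-\sigma}\Gamma .
$$
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximum and $S(x)=\varphi(x,\bar h)+\mathfrak m-w(x,\bar h)$. Then $S\ge0$ in $B_\varrho(\bar x)$, $S(\bar x)=0$, and
$$
\Delta_zw(\bar x,\bar h)=\Delta_zH(\bar x)-S(\bar x+z)-S(\bar x-z).
$$
So it suffices to prove $\int_{B_{2\bar h}(\bar x)}S\ge c\bar h^N\Gamma$. For $x\in B_{\bar h}(\bar x)$, identity \eqref{add} and the bound $w(x,2\bar h)\le\psi(2\bar h)+H(x)+\mathfrak m$ give
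$$
S(x)+S(x+\bar he)\ge2\psi(\bar h)-\psi(2\bar h)+H(x+\bar he)+\mathfrak m\ge\Gamma .
$$
Integrating over $B_{\bar h}(\bar x)$ completes the proof.
\end{proof}

\section{$C^1$-regularity for the case $\sigma\in[1,2)$}\label{sec3}

Throughout this section $\sigma\in[1,2)$. For $L\ge1$ we set
$$
T=c_0/L,\qquad Q=B_2\times(-T,0).
$$
Here $c_0\in(0,1/32)$ is a universal constant, chosen small in Lemmas \ref{lem31} and \ref{lem32}; the other constants in those two proofs do not depend on it. We call $u$ \emph{normalized with parameter $L$} if $u\in\Sol(L,A)$ in $Q$, each $u(\cdot,t)$ is Lipschitz in $\R^N$, $|Du|\le1$ in $Q$, and
$$
E:=A+\sup_{-T<t<0}\int_{|y|\ge2}\frac{(|Du(y,t)|-1)_+}{|y|^{N+\sigma}}\,dy\le1 .
$$
Bounds on derivatives are understood almost everywhere. They are equivalent to bounds on increments, and so extend to the endpoints of the time interval.

\subsection{The two alternatives}
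We first lower the upper bound of a directional derivative. The gain is linear in $T$, which is essential for the sharp exponent.

\begin{lemma}\label{lem31}
Let $u$ be normalized, $\mu>0$, $M\in[-1,1]$, and $\partial_eu\le M$ in $Q$. Assume that either $M=1$, or $\partial_{e_0}u\ge1/4$ in $Q$ for some unit vector $e_0$. Set
$$
d(t)=\int_{B_1}\big(M-\partial_eu(x,t)\big)\,dx,\qquad E'=A+\sup_{t}\int_{|y|\ge2}\frac{(\partial_eu(y,t)-M)_+}{|y|^{N+\sigma}}\,dy .
$$
There is a universal $c_1>0$ with the following property. If the mean of $d$ over $(-T,-T/2)$ is at least $\mu$ and $E'\le c_1\mu$, then
$$
\partial_eu\le M-c_1T\mu\quad\text{in }B_{1/2}\times[-T/2,0].
$$
\end{lemma}

\begin{proof}
By the divergence theorem $d$ is continuous, and $0\le d\le2|B_1|$. Choose a continuous function $0\le\tilde d\le d$ that vanishes on $[-T/2,0]$ and has $\int_{-T}^0\tilde d=T\mu/4$. For a small universal $c_2$, let $\delta=c_2T\mu/4\le1/4$ and
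$$
\phi(x,t)=M-c_2\int_{-T}^t\tilde d(s)\,ds+\delta\zeta(x)+\delta\,\frac{t+T}{2T}.
$$
Then $\phi\ge M-\delta$ everywhere, $\phi\ge M$ if $|x|\ge1$ or $t=-T$, and $\phi\le M-\delta/2$ in $B_{1/2}\times[-T/2,0]$. Taking $c_1\le c_2/8$, it suffices to prove that $\partial_eu\le\phi$ in $B_1\times(-T,0)$.

Suppose not. Then for every small $\ve>0$ there is $\eta>0$ such that, with
$$
\varphi=h\phi(x,t)+\frac{h^2}\ve+\frac\eta{|t|},
$$
the function $w-\varphi$ has a positive maximum over $\overline B_{3/2}\times[0,1/2]\times[-T,0)$, attained at some $(\bar x,\bar h,\bar t)$. Since $w\le Mh$ on this set, we have $0<\bar h\le\ve$, $|\bar x|<1$ and $\bar t>-T$. Moreover, $\varphi_h\ge M-\delta$ and $|D_x\varphi|\le C\delta\bar h$. Hence Lemma \ref{lem22} applies with $\kappa=1/4$ and $\theta\in[1,4^\gamma]$, and gives
\begin{equation}\label{31a}
-4^\gamma c_2\tilde d(\bar t)+\frac\delta{2T}\le\frac{\M^+w}{\bar h}+CL\delta+CA .
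\end{equation}

To estimate $\M^+w$, freeze $h=\bar h$ and $t=\bar t$. Let $\Psi$ be $\varphi$ plus the value of the maximum, so that $\Psi\ge\bar h\phi$, and put
$$
G(x)=\int_0^{\bar h}\big(\partial_eu(x+se,\bar t)-M\big)_+\,ds,\qquad S=\Psi+G-w .
$$
In $B_{3/2}$ we have $G=0$ and $S\ge0$, with $S(\bar x)=0$. Outside $B_{3/2}$ we also have $S\ge0$, since $\Psi\ge M\bar h$ there. Furthermore,
$$
\int_{B_1}S\ge\int_{B_1}\big((M-\delta)\bar h-w\big)\ge\bar h\big(d(\bar t)-C\delta-C\bar h\big).
$$
Since $\M^+\Psi\le C\delta\bar h$, it follows that
$$
\M^+w\le\M^+\Psi+C\bar hE'-\lambda\int_{\R^N}\frac{S(\bar x+z)}{|z|^{N+\sigma}}\,dz\le\bar h\big(C\delta+CE'+C\ve-c\,d(\bar t)\big).
$$
Choose $c_2\le4^{-\gamma}c$. Then \eqref{31a} yields $\delta/(2T)\le C_1(L\delta+E'+\ve)$ with $C_1$ universal. If $c_0\le1/(4C_1)$, we deduce
$$
\frac{c_2\mu}{16}=\frac\delta{4T}\le C_1(c_1\mu+\ve),
$$
which is false for small $c_1$ and $\ve$.
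\end{proof}

The second lemma says that a solution which is almost increasing in one direction becomes strictly increasing after a short time.

\begin{lemma}\label{lem32}
There is a universal $c_3>0$ with the following property. Let $u$ be normalized, and suppose that for some $t_0\in[-T,-T/2]$,
\begin{equation}\label{flat}
u(x,t_0)-u(x-he,t_0)\ge\frac34h-c_3T^2\qquad\text{for }|x|\le\frac12,\ 0\le h\le\frac14 .
\end{equation}
Then $\partial_eu\ge1/2$ in $B_{1/8}\times[-T/4,0]$.
\end{lemma}

\begin{proof}
Here we use the increment in the direction $-e$, that is, $w=u(x-he,t)-u(x,t)$. Let $h_0\le8^{-4}$ be a small universal constant, and let $c_0\le h_0/64$ and $c_3\le h_0/32$. Take a smooth nondecreasing function $\xi$ with $\xi=0$ on $(-\infty,1/4]$ and $\xi=1$ on $[3/8,\infty)$. Define
$$
\psi(h)=-\frac h2-h^{5/4},\qquad H_0(t)=16c_3\Big(-\frac T4-t\Big)_+^2,\qquad H_1(x,t)=2h_0\,\xi\Big(|x|+\frac{t+T}{8T}\Big),
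$$
and $\varphi=\psi+H_0+H_1+\eta/|t|$. Both $H_0$ and $H_1$ vanish in $B_{1/8}\times[-T/4,0]$. So it is enough to show that, for every $\eta>0$,
$$
w\le\varphi\quad\text{on }\overline B_{3/2}\times[0,h_0]\times[t_0,0).
$$

Suppose that $w-\varphi$ has a positive maximum, at $(\bar x,\bar h,\bar t)$. Clearly $\bar h>0$. Note that $\psi(h)\ge-5h/8$ on $[0,h_0]$. For $|x|\ge3/8$ we have $w\le h\le\psi+H_1$, so $|\bar x|<3/8$. By \eqref{flat} and $H_0(t_0)\ge c_3T^2$, we get $\bar t>t_0$. For $|x|\le1/2$ and $h\in[h_0/2,h_0]$, condition $(A_2)$ gives
$$
w\le-\frac34h+c_3T^2+2LT\le-\frac34h+\frac{h_0}{16}\le\psi(h),
$$
so $\bar h<h_0/2$.

For small $h_0$ we have $|DH_1|\le1/4$, while $|\psi'|\ge1/2$. Thus Lemma \ref{lem22} applies with $\kappa=1/4$ and $\theta\in[1,4^\gamma]$. We also apply Lemma \ref{lem23} with $\varrho=\bar h^{1/2}$; since $E\le1$, the integral there is at most $C\bar h\varrho^{-\sigma}$. Altogether,
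$$
\partial_tH_1-4^\gamma|H_0'|\le C\bar h^{1-\sigma/2}-c\,\bar h^{-\sigma}\big(\bar h^{5/4}+H_0\big)+CL|DH_1| .
$$
As $\partial_tH_1=L|DH_1|/(8c_0)$, the last term is absorbed when $c_0$ is small. Since $\sigma\ge1$, we have $\bar h^{1-\sigma/2}\le h_0^{1/4}\bar h^{5/4-\sigma}$, so the first term on the right is absorbed when $h_0$ is small. Hence
$$
\frac c2\,\bar h^{-\sigma}\big(\bar h^{5/4}+H_0\big)\le4^\gamma|H_0'|=8\cdot4^\gamma\sqrt{c_3H_0}.
$$
The left-hand side is positive, and it is at least $c\,\bar h^{5/8-\sigma}\sqrt{H_0}\ge c\sqrt{H_0}$. This is a contradiction for small $c_3$.
\end{proof}

The two lemmas are linked by an elementary fact. For normalized $u$, put $d_e(t)=\int_{B_1}(1-\partial_eu(x,t))\,dx$. If $0<\epsilon\le1/2$, then
\begin{equation}\label{link}
d_e(t)<c\,\epsilon^N\quad\Longrightarrow\quad u(x,t)-u(x-he,t)\ge h-\epsilon\quad\text{for }|x|\le\tfrac12,\ 0\le h\le\tfrac14 .
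\end{equation}
Indeed, $h-u(x,t)+u(x-he,t)$ is the integral of $1-\partial_eu\ge0$ along a segment, and it is $2$-Lipschitz in $x$. If it exceeds $\epsilon$ for one segment, then it exceeds $\epsilon/2$ for all translates by at most $\epsilon/4$ orthogonal to $e$. Fubini's theorem then gives $d_e(t)\ge c\epsilon^N$.

Once the solution is strictly monotone, Lemma \ref{lem31} can be iterated in every direction.

\begin{lemma}\label{lem33}
There is a universal $c_4>0$ such that, if $u$ is normalized, $E\le c_4$ and $\partial_{e_0}u\ge1/4$ in $Q$, then
$$
\osc_{B_{4^{-j}}}Du(\cdot,0)\le C(1-c_4T)^j\qquad\text{for all }j\ge0 .
$$
\end{lemma}

\begin{proof}
Fix a unit vector $e$. Let $o_j=2(1-c_4T)^j$ and $u_j(x,t)=4^ju(4^{-j}x,4^{-j\sigma}t)$, which is normalized with the same parameter. We construct nested intervals $[a_j,b_j]$ of length $o_j$ such that $a_j\le\partial_eu_j\le b_j$ in $Q$, starting from $[-1,1]$.

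Suppose that this has been done up to the index $j$. The functions $d$ of Lemma \ref{lem31} associated with $(e,M=b_j)$ and with $(-e,M=-a_j)$ add up to $|B_1|o_j$. So one of them, say the first, has mean at least $\mu=|B_1|o_j/2$. For $1\le i\le j$ we have $\partial_eu_j-b_j\le o_{j-i}-o_j$ in $B_{2\cdot4^i}$. Everywhere we have $\partial_eu_j-b_j\le(|Du_j|-1)_++o_0-o_j$. Therefore
$$
E'\le C\sum_{i=1}^j4^{-i}(o_{j-i}-o_j)+4^{-j}E\le Cc_4o_j .
$$
For small $c_4$, Lemma \ref{lem31} gives $\partial_eu_j\le b_j-c_4To_j$ in $B_{1/2}\times[-T/2,0]$. This defines the next interval.
\end{proof}

\subsection{Flatness for stationary solutions}
Combining \eqref{link} with Lemma \ref{lem32} requires $d_e\le cL^{-2N}$. For stationary solutions, a threshold independent of $L$ suffices.

\begin{lemma}\label{lem34}
Let $\sigma=1$, and let $u$ be normalized and independent of time. There is a universal $\mu_0>0$ such that $d_e<\mu_0$ implies $\partial_eu\ge1/2$ in $B_{1/8}$.
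\end{lemma}

\begin{proof}
Let $F=|f(0)|$. Since $A\le1$, the function $u$ is also normalized with parameter $F+2$. We shall choose a small universal $\epsilon$, then a large universal $F_*$, and finally $\mu_0$. If $F\le F_*$, the claim follows from \eqref{link} and Lemma \ref{lem32}.

Let $F>F_*$. Replacing $(u,e)$ by $(-u,-e)$ if necessary, we assume $f(0)=-F$. Put $\nu=F^{-1/2}$ and $\rho=F^{-4}$. We have $\int_{B_1}|Du-e|^2\le2d_e$. Hence, by the Arzel\`a--Ascoli theorem, for small $\mu_0$,
\begin{equation}\label{34a}
\osc_{B_1}\,(u-e\cdot x)\le\epsilon .
\end{equation}

\textbf{Step 1. An approximate eikonal equation.} Let $b$ be the value of $\J(u,0)$ when all the integrals are restricted to $|z|\ge1$. Call $\phi$ an upper (lower) test at $x$ if $B_\rho(x)\subset B_1$, $|D^2\phi|\le2/\rho$ in $B_\rho(x)$, and $u-\phi$ attains at $x$ its maximum (minimum) over $B_\rho(x)$. For such a test,
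$$
|\J^\rho(u,\phi,x)-b|\le C\log F .
$$
Indeed, the region $|z|<\rho$ contributes at most $C$. The region $\rho\le|z|<1$ contributes at most $C\log(1/\rho)$, because $|Du|\le1$ in $B_2$. Since $E\le1$, the remaining terms at $x$ and at $0$ differ by at most $C$. Consequently,
\begin{align*}
|D\phi(x)|^\gamma(b+C\log F)&\ge F-1\quad\text{for upper tests},\\
|D\phi(x)|^\gamma(b-C\log F)&\le F+1\quad\text{for lower tests}.
\end{align*}
The function $4|x|^2$ is an upper test at some point, and its gradient there has norm at most $1$. Thus $b\ge F-C\log F$. Setting $s=(F/b)^{1/\gamma}$, we obtain for large $F_*$ that $s\le1+\nu$ and
\begin{equation}\label{34b}
|D\phi(x)|\ge s-\nu\ \text{ for upper tests},\qquad|D\phi(x)|\le s+\nu\ \text{ for lower tests}.
\end{equation}

\textbf{Step 2. Two consequences.} For $x\in B_{7/8}$, let
$$
v(x)=\min_{y\in\overline B_1}\Big(u(y)+\frac{|x-y|^2}{2\rho}\Big).
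$$
Then $u-\rho/2\le v\le u$, and minimizers satisfy $|y-x|\le2\rho$. At a point of differentiability, $Dv(x)=(x-y)/\rho$ is the gradient of a lower test at $y$. Hence $|Dv|\le s+\nu$, and
\begin{equation}\label{34c}
|u(x)-u(y)|\le(s+\nu)|x-y|+\rho\qquad\text{for }x,y\in B_{7/8}.
\end{equation}
With \eqref{34a}, this gives $s\ge1-\epsilon-2\nu$.

Next, let $\overline B_r(x)\subset B_{7/8}$ with $r\ge F^{-3}/16$. The function $\phi(y)=(s-\nu)(|y-x|^2+\rho^2)^{1/2}$ satisfies $|D\phi|<s-\nu$. By \eqref{34b}, the maximum of $u-\phi$ over $\overline B_r(x)$ is attained at a point $y$ with $|y-x|\ge r-\rho$. Therefore the unit vector $e'=(y-x)/|y-x|$ satisfies
\begin{equation}\label{34d}
u(x+re')-u(x)\ge(s-\nu)r-5\rho\ge(s-2\nu)r .
\end{equation}

\textbf{Step 3. A chain of ascents.} Let $r_j=F^{-j/4}/16$ for $0\le j\le12$. Starting from any $x\in\overline B_{3/4}$, make successive steps $r_{12}e_{12},r_{11}e_{11},\dots,r_0e_0$, each satisfying \eqref{34d}. The chain stays in $B_{7/8}$. Applying \eqref{34c} to two consecutive steps, we find
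$$
|r_je_j+r_{j-1}e_{j-1}|\ge(1-C\nu)(r_j+r_{j-1}).
$$
The square of the left-hand side is $(r_j+r_{j-1})^2-r_jr_{j-1}|e_j-e_{j-1}|^2$. Hence
$$
|e_j-e_{j-1}|^2\le C\nu\,\frac{r_{j-1}}{r_j}=CF^{-1/4}.
$$
Comparing the last step with \eqref{34a} gives $|e_0-e|^2\le C(\epsilon+\nu)$. So $|e_{12}-e|\le1/8$ for small $\epsilon$ and large $F_*$, and the first step yields
$$
u(x+r_{12}e)-u(x)\ge\tfrac34r_{12}\qquad\text{for all }x\in\overline B_{3/4}.
$$
Summing along lines parallel to $e$, we obtain $u(x)-u(x-he)\ge\frac34h-2r_{12}$ for $|x|\le1/2$ and $0\le h\le1/4$. For large $F_*$ we have $2r_{12}=F^{-3}/8\le c_3c_0^2(F+2)^{-2}$. Thus \eqref{flat} holds with parameter $F+2$, and Lemma \ref{lem32} concludes the proof.
\end{proof}

\subsection{Gradient continuity}
We can now prove the main local estimate.

\begin{proposition}\label{pro35}
Let $R\ge1$ and $u\in\Sol(R,R)$ in $B_1\times(-1/2,0)$, with $|Du|\le R$ in $\R^N\times(-1/2,0)$. Then $u(\cdot,0)\in C^1(B_{1/2})$, and
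$$
|Du(x,0)-Du(y,0)|\le CR\,\omega(|x-y|)\qquad\text{for }x,y\in B_{1/2}
$$
holds in each of the following cases:
\begin{itemize}
\item[(1)] $\sigma>1$ and $\omega(r)=r^\alpha$, with $\alpha>0$ universal;
\item[(2)] $\sigma=1$ and $\omega=\omega_\beta$;
\item[(3)] $\sigma=1$, $u$ is independent of time, and $\omega=\omega_{\beta_*}$;
\item[(4)] $\sigma=1$, $y=0$ is a maximum or minimum point of $u(\cdot,0)$ in $B_1$, and $\omega=\omega_{\beta_*}$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1. The alternative.} Let $v$ be normalized with parameter $L$. In case (1) assume $L=1$. In case (3) assume that $v$ is independent of time, and in case (4) that $0$ is an extremum point of $v(\cdot,0)$ in $B_1$. Set $\mu=c_5L^{-2N}$ in case (2) and $\mu=c_5$ otherwise, where $c_5$ is small and universal. We claim that if $E\le c_1\mu$, then one of the following holds:
\begin{itemize}
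\item[(a)] $|Dv|\le1-c_1T\mu$ in $B_{1/2}\times[-T/2,0]$;
\item[(b)] $\partial_ev\ge1/2$ in $B_{1/8}\times[-T/4,0]$ for some unit vector $e$.
\end{itemize}
If $d_e\ge\mu$ on $[-T,-T/2]$ for every $e$, then Lemma \ref{lem31} with $M=1$ gives (a). Otherwise $d_e(t_0)<\mu$ for some $e$ and some $t_0\in[-T,-T/2]$. In cases (1) and (2), we get (b) from \eqref{link} and Lemma \ref{lem32}. In case (3) we get it from Lemma \ref{lem34}. In case (4) this situation cannot occur. Indeed, \eqref{link} with $\epsilon=1/8$, together with $2LT<1/8$, would give $v(-e/4,0)<v(0,0)<v(e/4,0)$.

\textbf{Step 2. Iteration.} Let $\delta_0\le1/4$ be a small universal constant. Move the point $y$ to the origin and apply \eqref{scal} with $r=\delta_0$ and $m=R$. We may then assume that $u\in\Sol(1,\delta_0)$ in $B_2\times(-1,0)$, and that $|Du|\le1$ in $\R^N\times(-1,0)$.

For $\sigma=1$, let $b=\beta$ in case (2) and $b=\beta_*$ in cases (3) and (4), and set
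$$
s_k=1+\delta_0k,\qquad m_k=s_k^{-b},\qquad L_k=m_k^{-1-\gamma}.
$$
For $\sigma>1$, require $(1+\delta_0)^{1+\gamma}\le4^{\sigma-1}$, and set
$$
s_k=1,\qquad m_k=(1+\delta_0)^{-k},\qquad L_k=1 .
$$
Let $T_k$ and $\mu_k$ be the values of $T$ and $\mu$ corresponding to $L_k$. In all cases,
\begin{equation}\label{seq}
L_k\le s_k,\qquad T_k\mu_k=\frac{c_0c_5}{s_k},\qquad\mu_k\ge\frac{c_5}{s_k},\qquad\frac{m_{k+1}}{m_k}\ge1-\frac{\delta_0}{s_k}.
\end{equation}
Moreover, since $s_k\le(1+i)s_{k-i}$,
\begin{equation}\label{seq2}
\frac{m_{k-i}}{m_k}-1\le\frac{\delta_0}{s_k}\,i(1+i)2^i\qquad\text{for }1\le i\le k .
\end{equation}
With $\tau_k=4^{-k\sigma}m_k^{-\gamma}$, define
$$
Q_k=B_{2\cdot4^{-k}}\times(-\tau_kT_k,0),\qquad u_k(x,t)=\frac{u(4^{-k}x,\tau_kt)}{4^{-k}m_k}.
$$
The lengths $\tau_kT_k$ decrease by a factor of at least $4$ at each step. By \eqref{scal}, $u_k\in\Sol(L_k,\delta_04^{-k}L_k)$.

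Suppose that $|Du|\le m_l$ in $Q_l$ for all $l\le k$, which is true for $k=0$. By \eqref{seq2}, the quantity $E$ associated with $u_k$ satisfies
$$
E\le\delta_04^{-k}s_k+C\sum_{i=1}^k4^{-i}\Big(\frac{m_{k-i}}{m_k}-1\Big)\le\frac{C\delta_0}{s_k}.
$$
For small $\delta_0$ this is at most $\min\{1,c_1\mu_k,c_4\}$, so Step 1 applies to $u_k$. If (a) holds and $\delta_0\le c_0c_1c_5$, then \eqref{seq} gives $|Du|\le m_{k+1}$ in $Q_{k+1}$, and the iteration continues.

\textbf{Step 3. Conclusion.} We claim that
\begin{equation}\label{oscl}
\osc_{B_{4^{-l}}}Du(\cdot,0)\le Cm_l\qquad\text{for all }l\ge0 .
\end{equation}
This is clear if the iteration never stops, as in case (4). Otherwise (b) holds at some index $k$, and \eqref{oscl} is known for $l\le k+2$. Lemma \ref{lem33} applies to $16u_k(x/16,16^{-\sigma}t)$, and gives
$$
\osc_{B_{4^{-k-2-j}}}Du(\cdot,0)\le Cm_k\Big(1-\frac{c_0c_4}{s_k}\Big)^j\le Cm_{k+j}.
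$$
The last inequality follows from \eqref{seq} when $\delta_0\le c_0c_4$. This proves \eqref{oscl}.

In cases (1)--(3) the center $y$ is arbitrary, so \eqref{oscl} provides a continuous representative of $Du(\cdot,0)$. In case (4), continuity is given by case (2). Since $m_l\le C\omega(4^{-l})$, the estimates follow.
\end{proof}

To apply this to \eqref{stat}, we need a Lipschitz bound at order one.

\begin{lemma}\label{lem36}
Let $\sigma=1$, and let $u\in\Sol(R,R)$ in $B_2$ be independent of time, with $|u|\le R$. Then $\|u\|_{C^{0,3/4}(B_{1/2})}\le C$. If, in addition, $\|u\|_{C^{0,3/4}(\R^N)}\le R$, then $|Du|\le C$ in $B_{1/2}$. Here $C$ may also depend on $R$.
\end{lemma}

\begin{proof}
Let $\varphi=P\psi(h)+2R\zeta(x)$, with $\psi=h^{3/4}$ for the first assertion and $\psi=h-h^{5/4}$ for the second. In both cases $\psi'\ge1/2$ on $(0,1/64]$. It suffices to show that, for large $P$ and every $e$, we have $w\le\varphi$ on $\overline B_{3/2}\times[0,1/64]$.

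For large $P$, a positive maximum of $w-\varphi$ must have $|\bar x|<1$ and $0<\bar h\le1/128$, and Lemma \ref{lem22} applies with $\kappa=1$. Together with Lemma \ref{lem23}, it gives, for $2\bar h\le\varrho\le1/2$,
$$
cP\,\frac{2\psi(\bar h)-\psi(2\bar h)}{\bar h}\le C\Big(\varrho+\frac{\|w(\cdot,\bar h)\|_\infty}\varrho+|D\zeta(\bar x)|+\bar h\Big).
$$
In the first case, take $\varrho=1/2$ to get $cP\bar h^{-1/4}\le C$. In the second case, $|w(\cdot,\bar h)|\le R\bar h^{3/4}$. Positivity of the maximum then gives $\zeta(\bar x)\le\bar h^{3/4}$, so $|D\zeta(\bar x)|\le C\zeta(\bar x)^{1/2}\le C\bar h^{3/8}$. Taking $\varrho=\bar h^{3/8}$, we get $cP\bar h^{1/4}\le C\bar h^{3/8}$. Both conclusions are false for large $P$.
\end{proof}

\noindent\textbf{Proof of the estimate in Theorem \ref{thm3}.}
Let $B\Subset B_1$ be a ball, and let $\chi\in C_c^\infty(B_1)$ equal $1$ near $\overline B$. Then $\chi u$ solves \eqref{gen} in $B$ with
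$$
g_{ij}(x)=\int_{\R^N}(1-\chi(y))u(y)K_{ij}(y-x)\,dy .
$$
By the assumptions on the kernels, these functions are uniformly bounded and uniformly Lipschitz in $B$. We apply three results to such functions $\chi u$, each after rescaling. The first part of Lemma \ref{lem36} gives $u\in C^{0,3/4}_{\rm loc}(B_1)$, so that $\chi u\in C^{0,3/4}(\R^N)$. The second part then gives $u\in C^{0,1}_{\rm loc}(B_1)$, so that $\chi u$ is globally Lipschitz. Finally, Proposition \ref{pro35}(3) and a covering argument give the stated modulus. \hfill$\Box$

\section{Regularity for the Cauchy problem}\label{sec4}

We start with the comparison principle, which is standard; see \cite{IMR,BKM} for the model equation.

\begin{lemma}\label{lem41}
Let $u$ be a bounded subsolution and $v$ a bounded supersolution of the equation in \eqref{cauchy}, semicontinuous on $\R^N\times[0,\infty)$. Suppose that $u(x,t)-v(y,s)\le o(1)$ as $|x-y|+t+s\to0$, uniformly in $x$. Then $u\le v$.
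\end{lemma}

\begin{proof}
Suppose that $u>v$ at some point with $t<\tau$. With $P=\|u\|_\infty+\|v\|_\infty$, maximize
$$
u(x,t)-v(y,s)-\frac{|x-y|^2+(t-s)^2}{2\ve}-\frac\eta{\tau-t}-P\zeta(\nu x)
$$
over $t\in[0,\tau)$ and $s\ge0$. For a fixed small $\eta$, the maximum is bounded below by a positive number independent of $\ve$ and of small $\nu$. Since $|x-y|+|t-s|\le C\sqrt{P\ve}$, we can fix $\ve$ so small that $t,s>0$. The viscosity inequalities give
$$
\eta\tau^{-2}\le|p'|^\gamma X-|p|^\gamma Y,\qquad p=\frac{x-y}\ve,\qquad|p'-p|\le CP\nu,
$$
where $X$ and $Y$ are the two values of the operator with radius $\varrho$. The quantities $p,X,Y$ are bounded independently of $\nu$, and the bound for $p$ is also independent of $\varrho$. Maximality gives $X-Y\le C\ve^{-1}\varrho^{2-\sigma}+CP\nu^\sigma$. Letting $\nu\to0$ and then $\varrho\to0$, we reach a contradiction.
\end{proof}

Let $u_0^\ve$ be a mollification of $u_0$ with $|u_0^\ve-u_0|\le\ve$. Then $u_0^\ve\pm(\ve+C_\ve t)$ are barriers, and so are the constants $\pm U$. Perron's method therefore produces a solution of \eqref{cauchy}, exactly as in \cite[Section 3]{BKM}. By Lemma \ref{lem41} and translation invariance, this solution is unique and uniformly continuous, and $|u|\le U$.

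\medskip

\noindent\textbf{Proof of Theorem \ref{thm1} and of Theorem \ref{thm2}(1).}
For $t_0>0$, the function $U^{-1}u(\ell(t_0)x,t_0t)$ solves a problem of the same type. Thus it suffices to prove each estimate at time $1$ when $U=1$.

\textbf{Step 1. The time derivative.} For $\vartheta>0$, the function $\vartheta u(x,\vartheta^\gamma t)$ is the solution with datum $\vartheta u_0$. By comparison, it differs from $u$ by at most $|\vartheta-1|$. Hence
$$
|u(x,\vartheta^\gamma t)-u(x,t)|\le2|\vartheta-1|,
$$
and letting $\vartheta\to1$ gives $|u_t|\le2/(\gamma t)$. In particular, $u\in\Sol(8/\gamma,0)$ in $\R^N\times(1/4,2)$.

\textbf{Step 2. The spatial Lipschitz bound.} Let $P\ge8$, $\psi(h)=P(h-h^2/4)$ and $H_0(t)=2(2-4t)_+^{2/\sigma}$. Note that $|H_0'|\le CH_0^{1-\sigma/2}$. We claim that $w\le\psi(h)$ for $0\le h\le1$ and $t=1$, if $P$ is large and universal.

Suppose not, and put
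$$
\varphi=\psi(h)+H_0(t)+2\zeta(\nu x)+\frac\eta{2-t}.
$$
For a fixed small $\eta$, the maximum of $w-\varphi$ over $\R^N\times[0,1]\times[1/4,2)$ is bounded below by a positive number independent of small $\nu$. Since $w\le2$, it is attained at a point with $\bar t>1/4$ and $\bar h\le1/2$. By uniform continuity, $\bar h\ge h_*>0$ with $h_*$ independent of $\nu$.

Apply Lemma \ref{lem22} with $\kappa=P/4$, and Lemma \ref{lem23} with $\varrho=1/\nu$. Here $\Gamma\ge\bar h^2+H_0$, so $\bar h^{-\sigma}\Gamma\ge(\bar h^2+H_0)^{1-\sigma/2}$. We obtain
$$
c\,(\bar h^2+H_0)^{1-\sigma/2}\le CP^{-\gamma}H_0^{1-\sigma/2}+C(\nu+\nu^\sigma).
$$
For large $P$ this implies $h_*^{2-\sigma}\le C(\nu+\nu^\sigma)$, which fails as $\nu\to0$. Thus $|Du(\cdot,1)|\le P$, and \eqref{lip} follows by scaling.

\textbf{Step 3. The gradient modulus.} Let $\sigma\ge1$. By \eqref{lip}, Proposition \ref{pro35} applies to $u(x_0+x,1+t)$ with a universal $R$, for every $x_0\in\R^N$. Cases (1) and (2) give \eqref{mod}, and case (4) gives Theorem \ref{thm2}(1). For $|x-y|\ge1/2$ both estimates follow from \eqref{lip}. Finally, $u$ is continuous and the modulus of $Du(\cdot,t)$ is locally uniform in $t$, so $Du$ is jointly continuous. \hfill$\Box$

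\section{Optimality for the case $\sigma\in(0,1]$}\label{sec5}

All the lower bounds come from the following proposition. It says that a point which moves down faster than the source allows must be singular.

\begin{proposition}\label{pro51}
Let $\sigma\in(0,1]$ and $u\in\Sol(L,A)$ in a neighborhood of $(0,0)$, with $u(\cdot,t)$ Lipschitz in $\R^N$ uniformly in $t$. If
$$
a:=f(0)+\liminf_{t\downarrow0}\frac{u(0,0)-u(0,t)}t>0,
$$
then
$$
\limsup_{x\to0}\frac{u(0,0)-u(x,0)}{W(|x|)}>0 .
$$
\end{proposition}

\begin{proof}
Suppose not, and let $\ve>0$. There is a small $r_0\le1/4$ such that $u(x,0)\ge u(0,0)-\ve W(|x|)$ in $\overline B_{2r_0}$. For $0<\rho<r_1<r_0$, put $\langle x\rangle=(|x|^2+\rho^2)^{1/2}$ and
$$
\phi(x,t)=u(0,0)-2\ve W(\langle x\rangle)+\Big(f(0)-\frac a2\Big)t .
$$
Then $u>\phi$ in $\overline B_{2r_0}$ at $t=0$. For small $\tau>0$, independent of $\rho$, we also have $u>\phi$ when $r_1\le|x|\le2r_0$ and $0\le t\le\tau$. By the definition of $a$, we have $u<\phi$ at $(0,\tau/2)$ if $\tau$ is small and then $\rho$ is small.

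Hence, for small $\eta$, the function $u-\phi+\eta/(\tau-t)$ attains a negative minimum over $\overline B_{2r_0}\times[0,\tau)$ at a point with $|\bar x|<r_1$ and $\bar t>0$. If $Ar_1\le a/4$, the supersolution inequality gives
\begin{equation}\label{51a}
\frac a4\le-|D\phi|^\gamma\J^\varrho(u,\phi,\bar x)\qquad\text{for every }\varrho\le r_0 .
\end{equation}

\textbf{Case 1.} $\sigma<1$. Here $|D\phi|\le2\ve$. Since $u$ is bounded and Lipschitz, $\limsup_{\varrho\to0}|\J^\varrho|$ is bounded independently of $\ve$. This contradicts \eqref{51a} for small $\ve$.

\textbf{Case 2.} $\sigma=1$. Write $\omega=\omega_{\beta_*}$ and $R=\langle\bar x\rangle\le2r_1$. On $(0,1]$ we have $0\le W'(r)\le C\omega(r)$ and $|W''(r)|\le C\omega(r)/r$. Therefore $|D\phi(\bar x)|\le C\ve\omega(R)$, and
$$
|\Delta_z\phi(\bar x)|\le C\ve\begin{cases}|z|^2\omega(R)/R,&|z|\le R/2,\\ |z|\,\omega(|z|),&R/2<|z|<r_0 .\end{cases}
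$$
Since $1-\beta_*=\gamma\beta_*$, we have $\int_{R/2}^1\omega(s)\,ds/s\le C\omega(R)^{-\gamma}$. It follows that
$$
|\J^{r_0}(u,\phi,\bar x)|\le C\ve\,\omega(R)^{-\gamma}+C',
$$
where $C'$ depends on $r_0$, $u$ and the $g_{ij}$, but not on $r_1$ or $\rho$. Now \eqref{51a} becomes
$$
\frac a4\le C\ve^{1+\gamma}+CC'\ve^\gamma\omega(2r_1)^\gamma .
$$
This is false if we choose $\ve$ small, and then $r_1$ small.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}(2).}
By uniqueness, $u(\cdot,t)$ is periodic. The functions $M(t)=\max u(\cdot,t)$ and $m(t)=\min u(\cdot,t)$ are continuous on $[0,\infty)$, and locally Lipschitz on $(0,\infty)$ by \eqref{lip}. We have $M(0)>m(0)$, while periodicity and \eqref{lip} give $M(t)-m(t)\to0$ as $t\to\infty$. Hence $M'<0$ or $m'>0$ on a set of positive measure. After replacing $u$ by $-u$, we may assume the former.

Let $M'(t)<0$, and let $y$ be a maximum point of $u(\cdot,t)$. Then
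$$
u(y,t)-u(y,t+s)\ge M(t)-M(t+s)\qquad\text{for }s>0 .
$$
So Proposition \ref{pro51} applies at $(y,t)$ with $a\ge-M'(t)>0$. \hfill$\Box$

\medskip

\noindent\textbf{Proof of the optimality in Theorem \ref{thm3}.}
Take $\chi\in C_c^\infty(B_1)$ equal to $1$ near $y$. As shown in Section \ref{sec3}, $\chi u$ is globally Lipschitz and is a time-independent solution of \eqref{gen} near $y$. Proposition \ref{pro51} applies with $a=f(y)>0$.

Such points $y$ do occur. By \cite[Theorem 4]{APT}, equation \eqref{stat} with $f\equiv1$ has a solution $u\in C(\R^N)$ that vanishes outside $B_1$. Testing with constants shows that $u$ has no local minimum in $B_1$. Hence $u$ is positive in $B_1$ and attains its maximum there. \hfill$\Box$

\end{document}
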